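\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\top}}
\newcommand{\RW}{{RW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The octopus inequality, one edge at a time]%
{The octopus inequality, one edge at a time:\\
a short proof of Aldous' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof that the interchange process and the random walk
on a weighted graph have equal spectral gaps. Dieker and, independently, Caputo, Liggett,
and Richthammer reduced this statement to the octopus inequality, which the latter authors
then proved. Earlier proofs of the inequality square a matrix and analyze the resulting
quartic polynomial in the weights. We instead use induction on the number of edges.
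The induction step consists of two applications of the Cauchy--Schwarz inequality and a
brief computation on four vertices. No representation theory is needed.
\end{abstract}

\maketitle

\section{Introduction}
Suppose a deck of $n$ cards is shuffled in continuous time by swapping the contents of
positions $i$ and $j$ at rate $\alpha_{ij}=\alpha_{ji}\ge0$, independently for each pair.
The order of the deck is then a Markov chain on the symmetric group $\mathcal S_n$, called
the {\em interchange process}. An observer who follows a single card sees the
{\em random walk} on the graph with vertices $1,\ldots,n$ and edge weights
$\alpha=\{\alpha_{ij}\}$. If $\sigma(\ell)$ denotes the position of card $\ell$, the
Laplacians of the two chains act on $g:\mathcal S_n\to\R$ and $u\in\R^n$ by
\[
(\mathcal L^I_n(\alpha)g)(\sigma)=\sum_{i<j}\alpha_{ij}\big(g(\sigma)-g((ij)\sigma)\big),
\qquad
(\mathcal L^\RW_n(\alpha)u)_i=\sum_{j\ne i}\alpha_{ij}(u_i-u_j).
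\]
Both are symmetric, positive semidefinite, and zero on constants. Their {\em spectral gaps}
$\mu^I_n(\alpha)$ and $\mu^\RW_n(\alpha)$ are their smallest eigenvalues on the vectors with
sum zero. The following statement is known as Aldous' conjecture. It was first proved by
Caputo, Liggett, and Richthammer~\cite{CLR}.

\begin{theorem}
\label{thm:aldous}
For all $n\ge2$ and all nonnegative weights $\alpha$, we have
$\mu^I_n(\alpha)=\mu^\RW_n(\alpha)$.
\end{theorem}

Early progress came from two directions. Representation theory settled unweighted complete
graphs, stars, and complete multipartite graphs \cite{DS,FOW,Cesi1}, while induction on $n$
settled weighted trees \cite{HJ}. Dieker~\cite{Dieker} and Caputo {\em et al.}~\cite{CLR}
independently showed that the induction extends to all weighted graphs, given the following
{\em octopus inequality}. It is Conjecture~1 of \cite{Dieker}, where it is verified for
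$k\le4$ and for equal weights. The general case is due to \cite{CLR}.

\begin{theorem}
\label{thm:octopus}
Let $k\ge2$, and let $\gamma_1,\ldots,\gamma_{k-1}$ be nonnegative and not all zero.
Every $g:\mathcal S_k\to\R$ satisfies
\[
\sum_{i<k}\gamma_i\sum_{\sigma\in\mathcal S_k}\big(g(\sigma)-g((ik)\sigma)\big)^2\ge
\sum_{i<j<k}\frac{\gamma_i\gamma_j}{\gamma_1+\ldots+\gamma_{k-1}}
\sum_{\sigma\in\mathcal S_k}\big(g(\sigma)-g((ij)\sigma)\big)^2.
\]
\end{theorem}

This inequality is the hard part of Theorem~\ref{thm:aldous}. The three proofs we know of
share a plan. The inequality is written as $W\le wI$, with $W$ a signed combination of
transpositions. One expands $w^2I-W^2$ as a quartic polynomial in the $\gamma_i$, and shows
that its coefficients, which involve permutations of four and of five letters, are positive
semidefinite. Caputo {\em et al.}~\cite{CLR} reach the quartic as a Schur complement and
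treat its coefficients by coset decompositions. Cesi~\cite{Cesi2} simplifies this using the
characters of $\mathcal S_4$ and $\mathcal S_5$. Zhu~\cite{Zhu} obtains the expansion from a
Pl\"ucker relation of Karp and Purbhoo~\cite{KP}, and the positivity from the branching rule.

The contribution of this paper is a proof that needs neither the quartic nor any estimate on
five letters. We add the edges $(1,k),(2,k),\ldots$ of the star one at a time. When the edge
$(m,k)$ is added, we split $g$ into its symmetric and antisymmetric parts under the
transposition $(mk)$. The inequality then becomes a bound on a single cross term. The
induction hypothesis supplies one part of this bound. The other part is only quadratic in the
weights, and it is checked one pair of edges at a time.

We also give a full proof that Theorem~\ref{thm:octopus} implies Theorem~\ref{thm:aldous},
which is the main result of \cite{Dieker}. For this implication we claim no new idea: the
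argument is a condensed form of the one in \cite[Sec.~2]{CLR}. Nothing beyond elementary
linear algebra is assumed anywhere.

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm, and
${}^\T$ for the transpose. For symmetric matrices, $A\ge B$ means that $A-B$ is positive
semidefinite. Permutations are composed as functions.

Sections~\ref{sec:walk}--\ref{sec:implies} set up the notation and reduce
Theorem~\ref{thm:aldous} to Theorem~\ref{thm:octopus}. The new argument is in
Sections~\ref{sec:four} and~\ref{sec:proof}, which rely only on the notation of
Section~\ref{sec:matrix}. We close with some comments on the proof.

\section{Removing a vertex from the random walk}
\label{sec:walk}
Let $n\ge3$, and suppose that $d=\sum_{i<n}\alpha_{in}$ is positive. As in
\cite{CLR,Dieker}, we delete vertex $n$ and give the remaining edges the weights
\begin{equation}
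\label{eq:update}
\alpha'_{ij}=\alpha_{ij}+\frac{\alpha_{in}\alpha_{jn}}{d},\qquad 1\le i<j\le n-1.
\end{equation}
Of the interlacing inequalities in \cite{Dieker}, only the following is needed.

\begin{proposition}
\label{prop:walk}
We have $\mu^\RW_{n-1}(\alpha')\ge\mu^\RW_n(\alpha)$.
\end{proposition}
\begin{proof}
Take $u_1,\ldots,u_{n-1}$ with sum zero. Set $u_n=d^{-1}\sum_{i<n}\alpha_{in}u_i$, and let
$\bar u$ be the average of $u_1,\ldots,u_n$. Computing the variance of $(u_i)_{i<n}$ under
the probabilities $\alpha_{in}/d$ in two ways gives
\[
\sum_{i<n}\alpha_{in}(u_i-u_n)^2=\sum_{i<j<n}\frac{\alpha_{in}\alpha_{jn}}d(u_i-u_j)^2.
\]
Consequently,
\[
\sum_{i<j<n}\alpha'_{ij}(u_i-u_j)^2=\sum_{i<j\le n}\alpha_{ij}(u_i-u_j)^2
\ge\mu^\RW_n(\alpha)\sum_{i\le n}(u_i-\bar u)^2\ge\mu^\RW_n(\alpha)\sum_{i<n}u_i^2,
\]
where the last step drops the term $i=n$ and uses $\sum_{i<n}u_i=0$.
\end{proof}

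\section{A matrix view on the octopus inequality}
\label{sec:matrix}
We identify $\pi\in\mathcal S_k$ with the orthogonal matrix acting on functions
$g:\mathcal S_k\to\R$ by $(\pi g)(\sigma)=g(\pi^{-1}\sigma)$. This identification respects
products. Put $V_{ij}=I-(ij)$ for $i\ne j$, and $V_{ii}=0$. These matrices are symmetric and
satisfy $V_{ij}^2=2V_{ij}$, so that
\[
\ip g{V_{ij}g}=\frac12\|V_{ij}g\|^2
=\frac12\sum_{\sigma\in\mathcal S_k}\big(g(\sigma)-g((ij)\sigma)\big)^2,\qquad i\ne j.
\]
For $0\le m\le k-1$, define
\begin{equation}
\label{eq:Delta}
\begin{split}
\Delta_m&=(\gamma_1+\ldots+\gamma_m)\sum_{i\le m}\gamma_iV_{ik}
-\sum_{i<j\le m}\gamma_i\gamma_jV_{ij}\\
&=\frac12\sum_{i,j\le m}\gamma_i\gamma_j\,(V_{ik}+V_{jk}-V_{ij}).
\end{split}
\end{equation}
Thus $\Delta_0=0$, and Theorem~\ref{thm:octopus} states that $\Delta_{k-1}\ge0$.

\section{The octopus inequality implies Aldous' conjecture}
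\label{sec:implies}
Here we assume Theorem~\ref{thm:octopus} and deduce Theorem~\ref{thm:aldous}.
For each card $\ell$, define a matrix $P_\ell$ by
\[
(P_\ell u)(\sigma)=u_{\sigma(\ell)},\qquad\text{so that}\qquad
(P_\ell^\T g)_i=\sum_{\sigma:\,\sigma(\ell)=i}g(\sigma).
\]
The definitions give $\mathcal L^I_n(\alpha)P_\ell=P_\ell\mathcal L^\RW_n(\alpha)$, and
transposing gives $P_\ell^\T\mathcal L^I_n(\alpha)=\mathcal L^\RW_n(\alpha)P_\ell^\T$.
Both $P_\ell$ and $P_\ell^\T$ map vectors with sum zero to vectors with sum zero.
As $P_\ell$ is injective, it follows that $\mu^I_n(\alpha)\le\mu^\RW_n(\alpha)$.

We prove the reverse inequality by induction on $n$. For $n=2$ the two chains coincide, so
let $n\ge3$. If all $\alpha_{in}$ vanish, then $\mu^\RW_n(\alpha)=0$ and there is nothing to
prove. We may therefore define $\alpha'$ by (\ref{eq:update}). Let $g\ne0$ have sum zero and
satisfy $\mathcal L^I_n(\alpha)g=\mu^I_n(\alpha)g$.

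If some $P_\ell^\T g$ is nonzero, then it is an eigenvector of $\mathcal L^\RW_n(\alpha)$
with sum zero and eigenvalue $\mu^I_n(\alpha)$. Hence $\mu^I_n(\alpha)\ge\mu^\RW_n(\alpha)$.

Otherwise $g$ has sum zero on each of the $n$ sets $\{\sigma:\sigma(\ell)=n\}$, which
partition $\mathcal S_n$. Write the $\ell$-th set as a coset $\mathcal S_{n-1}\sigma_\ell$,
and put $g_\ell(\pi)=g(\pi\sigma_\ell)$ for $\pi\in\mathcal S_{n-1}$.
Theorem~\ref{thm:octopus} with $k=n$ and $\gamma_i=\alpha_{in}$ yields
\begin{align*}
\mu^I_n(\alpha)\|g\|^2=\sum_{i<j\le n}\alpha_{ij}\ip g{V_{ij}g}
&\ge\sum_{i<j<n}\alpha'_{ij}\ip g{V_{ij}g}\\
&=\sum_{\ell=1}^n\ip{g_\ell}{\mathcal L^I_{n-1}(\alpha')g_\ell}
\ge\mu^I_{n-1}(\alpha')\|g\|^2.
\end{align*}
By the induction hypothesis and Proposition~\ref{prop:walk}, we have
$\mu^I_{n-1}(\alpha')\ge\mu^\RW_{n-1}(\alpha')\ge\mu^\RW_n(\alpha)$.
This completes the induction.\qed

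\section{An inequality on four vertices}
\label{sec:four}
The next lemma bounds the coefficients in the second line of (\ref{eq:Delta}) from below,
for functions that are invariant under one transposition.

\begin{lemma}
\label{lem:four}
Let $\tau=(mk)$, and let $f:\mathcal S_k\to\R$ satisfy $\tau f=f$.
For all $i,j\notin\{m,k\}$,
\begin{equation}
\label{eq:four}
\ip{V_{mk}V_{ik}f}{V_{mk}V_{jk}f}\le\ip f{(V_{ik}+V_{jk}-V_{ij})f}.
\end{equation}
\end{lemma}
\begin{proof}
Write $[M]=\ip f{Mf}$. Every permutation $\pi$ satisfies
\[
[\pi]=[\pi^{-1}]=[\tau\pi]=[\pi\tau].
\]
In particular $[\tau\pi\tau]=[\pi]$, so the letters $m$ and $k$ may be exchanged inside a
bracket. Since $V_{mk}V_{ik}f=(im)f-(ik)f$, the left-hand side of (\ref{eq:four}) equals
\begin{equation}
\label{eq:lhs}
2[(ik)(jk)]-2[(ik)(jm)].
\end{equation}
If $i=j$, the relation $(ik)(im)=\tau(ik)$ turns this into $2[I]-2[(ik)]=2[V_{ik}]$, and
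(\ref{eq:four}) holds with equality.

If $i\ne j$, let $K$ be the sum of the elements of the Klein four-group on $\{i,j,m,k\}$.
Using the same relation and $(ik)(ij)=(jk)(ik)$, we have
\begin{align*}
K&=I+(ij)\tau+(ik)(jm)+(im)(jk),\\
(ik)K&=(ik)+(jk)(ik)\tau+(jm)+\tau(ik)(jk).
\end{align*}
Taking brackets gives
\begin{align*}
[K]&=[I]+[(ij)]+2[(ik)(jm)],\\
[(ik)K]&=[(ik)]+[(jk)]+2[(ik)(jk)].
\end{align*}
Subtracting and comparing with (\ref{eq:lhs}), we see that the right-hand side of
(\ref{eq:four}) minus its left-hand side equals $[V_{ik}K]$. The matrix $K$ is symmetric and
$K^2=4K$. It commutes with $(ik)$, because conjugation by $(ik)$ permutes the three double
transpositions. Therefore $[V_{ik}K]=\frac18\|V_{ik}Kf\|^2\ge0$.
\end{proof}

\section{Proof of the octopus inequality}
\label{sec:proof}
We show that $\Delta_m\ge0$ by induction on $m$, starting from $\Delta_0=0$.
Let $1\le m\le k-1$, assume that $\Delta_{m-1}\ge0$, and set
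\[
\tau=(mk),\qquad\gamma=\gamma_m,\qquad s=\sum_{i<m}\gamma_i,\qquad
T=\sum_{i<m}\gamma_iV_{ik}.
\]
Since $\tau T\tau=\sum_{i<m}\gamma_iV_{im}$, the first line of (\ref{eq:Delta}) gives
\begin{equation}
\label{eq:recursion}
\Delta_m=\Delta_{m-1}+\gamma\,(T-\tau T\tau)+\gamma(s+\gamma)V_{mk}.
\end{equation}
Given $g:\mathcal S_k\to\R$, take the orthogonal decomposition $g=f+h$ with $\tau f=f$ and
$\tau h=-h$. Put
\[
a=\ip f{\Delta_{m-1}f}\ge0,\qquad b=\ip h{\Delta_{m-1}h}\ge0,\qquad c=\ip h{Tf}.
\]
The matrix $sT-\Delta_{m-1}=\sum_{i<j<m}\gamma_i\gamma_jV_{ij}$ commutes with $\tau$, so
$\ip h{\Delta_{m-1}f}=sc$. As $\tau g=f-h$, the three terms in (\ref{eq:recursion})
contribute $a+2sc+b$, $4\gamma c$, and $2\gamma(s+\gamma)\|h\|^2$ to $\ip g{\Delta_mg}$.
Thus
\begin{equation}
\label{eq:form}
\ip g{\Delta_mg}=a+2(s+2\gamma)c+b',\qquad\text{where }\ b'=b+2\gamma(s+\gamma)\|h\|^2.
\end{equation}

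We now bound $c$ in two ways. First, the Cauchy--Schwarz inequality for the positive
semidefinite form $\Delta_{m-1}$ gives
\begin{equation}
\label{eq:first}
s^2c^2\le ab.
\end{equation}
Second, multiplying (\ref{eq:four}) by $\gamma_i\gamma_j\ge0$ and summing over $i,j<m$ gives
$\|V_{mk}Tf\|^2\le2a$, by the second line of (\ref{eq:Delta}). Since $V_{mk}h=2h$, we have
$2c=\ip h{V_{mk}Tf}$, and the ordinary Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:second}
4c^2\le2a\|h\|^2.
\end{equation}
Adding $\gamma(s+\gamma)$ times (\ref{eq:second}) to (\ref{eq:first}), we obtain
\[
(s+2\gamma)^2c^2=s^2c^2+4\gamma(s+\gamma)c^2\le ab'.
\]
Hence (\ref{eq:form}) is at least $a-2\sqrt{ab'}+b'\ge0$. This proves
Theorem~\ref{thm:octopus}, and with it Theorem~\ref{thm:aldous}.\qed

\section{Discussion}
\subsection*{Why the induction closes}
The bounds (\ref{eq:first}) and (\ref{eq:second}) correspond to the two extreme values of the
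new weight. The first is the octopus inequality at $\gamma=0$. For the second, replace $h$ by
$h/\gamma$ in (\ref{eq:form}) and let $\gamma\to\infty$. The limit is $a+4c+2\|h\|^2$, and
(\ref{eq:second}) is the discriminant condition for this form. Section~\ref{sec:proof} shows
that the two extremes imply every intermediate case. At the infinite extreme only functions
invariant under $(mk)$ have to be considered, and for these a comparison of coefficients is
enough.

\subsection*{The role of the Klein four-group}
The positivity used in Lemma~\ref{lem:four} has a counterpart in the earlier proofs. Let $R$
be $2K$ minus the sum of the eight $3$-cycles on $\{i,j,m,k\}$. Up to normalization and
notation, $R$ is the matrix $A^J$ of \cite{CLR}, the element $2-X$ of \cite{Cesi2}, and the
projection indexed by the partition $(2,2)$ in \cite{Zhu}. For $\tau f=f$, the slack
$[V_{ik}K]$ in (\ref{eq:four}) equals $\frac12[R]$. In the quartic expansion, the copies of
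$R$ on different sets of four vertices occur with both signs, and an estimate on five letters
is needed to absorb the negative ones. Here every such set contains the center $k$ and enters
with a nonnegative coefficient, so nothing has to be absorbed.

\end{document}
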